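\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Loss of memory for attractive nearest-neighbour spin systems in dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an attractive nearest-neighbour spin system on $\Z$, with rates bounded away from zero and infinity, forgets its initial condition in every dynamic random environment that is stationary in time or in space. No mixing, monotonicity or Markov property of the environment is required. This settles a conjecture made by Warfheimer in 2007. For rates depending arbitrarily on space and time, we show that memory is lost at each site in the Ces\`aro sense, uniformly in the rates. An example shows that the uniform lower bound cannot be replaced by strict positivity, even in a stationary ergodic environment.

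\vspace{0.4cm}
\noindent {\it MSC} 2020. Primary 60K35, 60K37; Secondary 82C22, 82C44.
\end{abstract}

\section{Introduction}
\label{s:intro}

A spin system on $\Z$ is a Markov process on $\{0,1\}^\Z$ in which each coordinate flips at a rate determined by the surrounding ones. The \emph{positive rates problem} asks when strict positivity of these rates forces the system to forget its initial condition. This does happen for finite-range stochastic Ising models \cite{HS89}, whereas G\'acs \cite{Ga01} constructed one-dimensional counterexamples with a large number of states per site. We refer to \cite{Li85} for background, and to \cite{GM26}, \cite{MT26} for recent progress on systems whose rates do not change with time.

For attractive nearest-neighbour systems there are two classical results. Liggett \cite{Li78} showed that translation-invariant rates satisfying a mild positivity condition admit at most two extremal invariant measures. Gray \cite{Gr82} showed that strictly positive, spatially periodic rates admit only one. Less is known when the rates are modulated by a second process, called the \emph{dynamic random environment}, as in the contact process of Broman \cite{Br07}. Warfheimer \cite{Wa07} extended Liggett's theorem to environments given by an attractive spin system with a unique invariant measure. He conjectured that Gray's theorem extends as well (Conjecture~2.4 therein).

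Here we prove this conjecture, and we show that stationarity is the only property of the environment that matters. Even stationarity can be dropped if one averages over time.

The proof encodes the evolutions from all initial conditions by two families of coalescing random walks. These are chosen so that, given their whole history, each interval between consecutive walks has forgotten the initial condition with probability bounded from below. Several ingredients have predecessors. The two families are a version of the left and right edges of \cite{Gr82}, and the idea of trading a collision of edges for a spontaneous flip is due to Gray. The reduction to a lower bound on the probability of agreement in long intervals also goes back to \cite{Gr82}, cf.\ \cite[Lemma~4.1]{Wa07}. Comparing the loss of interfaces in an interval with the influx at its ends is an argument of \cite{Li78}. What we add is a coupling in which the spontaneous flips at collisions are independent of the walks, and a coalescence estimate that is uniform over all space-time dependent rates.

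Section~\ref{s:results} contains the model and the statements. In Section~\ref{s:examples} we give applications, together with an example concerning the sharpness of our assumptions, which is analysed in Section~\ref{s:proofexample}. The coupling is built in Section~\ref{s:construction} and is used in Section~\ref{s:proof} to prove the main results.

\section{Model, assumptions and results}
\label{s:results}

An \emph{environment} is a family $\omega=(c_{x,t})_{x\in\Z,\,t\in\R}$ of functions $c_{x,t}:\{0,1\}^3\to[0,\infty)$, measurable in $t$. The spin system in $\omega$ is the time-inhomogeneous Markov process $(\eta_t)$ on $\{0,1\}^\Z$ in which the spin at $x$ flips at time $t$ with rate
\[
c_{x,t}\big(\eta(x-1),\eta(x),\eta(x+1)\big).
\]
We make two assumptions on the rates.

\medskip\noindent
\textbf{(AT):} For all $x$ and $t$, $c_{x,t}(l,0,r)$ is non-decreasing and $c_{x,t}(l,1,r)$ is non-increasing in $(l,r)$.

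\medskip\noindent
\textbf{(UE):} There is a constant $\kappa>0$ such that $\kappa\le c_{x,t}\le \frac12$ for all $x$ and $t$.

\medskip
Assumption (AT) is attractiveness. Assumption (UE) is uniform ellipticity; any finite upper bound can be turned into $\frac12$ by a linear change of time.

Let $P^\omega_{s,t}(\eta,\cdot)$ be the law at time $t$ of the system started from $\eta$ at time $s$, and let $\underline 0$, $\underline 1$ be the constant configurations. We measure the memory at site $x$ by
\begin{equation}\label{e:defd}
d^\omega_{s,t}(x):=P^\omega_{s,t}\big(\underline 1,\{\eta(x)=1\}\big)-P^\omega_{s,t}\big(\underline 0,\{\eta(x)=1\}\big).
\end{equation}
By attractiveness, the laws at time $t$ of the spins in a finite set $J$, for any two initial conditions, are within total variation distance $\sum_{x\in J}d^\omega_{s,t}(x)$; see Section~\ref{ss:basic}.

Our first result holds in every environment.

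\begin{theorem}\label{t:cesaro}
For each $\kappa>0$ there is a function $\psi_\kappa$, with $\psi_\kappa(T)\to0$ as $T\to\infty$, such that every $\omega$ satisfying (AT) and (UE) obeys
\begin{equation}\label{e:cesaro}
\frac1T\int_0^T d^\omega_{s,s+t}(x)\,dt\le\psi_\kappa(T)\qquad\text{for all }x\in\Z,\ s\in\R,\ T>0 .
\end{equation}
\end{theorem}

Now let $\omega$ be random, with law $\PP$ and expectation $\E$. Assumptions (AT) and (UE) are then understood to hold $\PP$-a.s.\ with a deterministic $\kappa$. The time average can be removed under the following condition.

\medskip\noindent
\textbf{(ST):} $\PP$ is invariant under all time translations, or under all spatial translations.

\medskip
An \emph{entrance law} is a family $(\mu_t)_{t\in\R}$ of probability measures on $\{0,1\}^\Z$ such that $\mu_sP^\omega_{s,t}=\mu_t$ whenever $s\le t$.

\begin{theorem}\label{t:main}
Assume (AT), (UE) and (ST). Then
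\begin{equation}\label{e:annealed}
\lim_{t\to\infty}\ \sup_{s\in\R,\,x\in\Z}\E\big[d^\omega_{s,s+t}(x)\big]=0 .
\end{equation}
Moreover, $\PP$-a.e.\ $\omega$ has a unique entrance law $(\mu^\omega_t)$, and $P^\omega_{s,t}(\eta,\cdot)\to\mu^\omega_t$ weakly as $s\to-\infty$ for all $t$ and $\eta$.
\end{theorem}

Suppose in particular that $c_{x,t}=c_x(\beta_t;\cdot)$, where the $c_x$ are measurable and the \emph{background} $(\beta_t)$ is a time-homogeneous Markov process with right-continuous paths in a Polish space. The background evolves autonomously, and the pair $(\beta_t,\eta_t)$ is again Markov.

\begin{corollary}\label{c:background}
Assume that the rates $c_x(\beta;\cdot)$ satisfy (AT) and (UE) for all $\beta$, with the same $\kappa$. Then each invariant probability measure of the background is the first marginal of exactly one invariant probability measure of the pair.
\end{corollary}

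In \cite{Wa07}, the background is an attractive spin system on $\Z$. The spin $\eta(x)$ uses one of two translation-invariant, attractive, nearest-neighbour rate functions, according to the value of $\beta(x)$. Conjecture~2.4 there states that, if both functions are strictly positive and the background has a unique invariant measure, then so does the pair. Since the rates take finitely many values, (UE) holds after a change of time, and the conjecture follows from Corollary~\ref{c:background}. Neither the attractiveness of the background nor the ordering of the two rate functions assumed in \cite{Wa07} is needed.

\section{Examples and discussion}
\label{s:examples}

The background in Corollary~\ref{c:background} may be conservative or slowly mixing. For instance, if it is an exclusion process on $\Z$, then the pair has exactly one invariant measure above each Bernoulli equilibrium. The corollary can also be iterated. Take finitely many layers of spins with positive, translation-invariant, finite-range rates. Suppose that each layer is attractive and nearest-neighbour in its own spins, depends arbitrarily on the layers below, and ignores those above. Then the whole system has a unique invariant measure.

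Our results also cover periodic driving.

\begin{example}\label{ex:ising}
Consider the heat-bath dynamics of an Ising chain with bounded couplings $J_t(x)\ge0$ and bounded fields $H_t(x)$, both periodic in $t$ with period $\tau$. Shifting time by a uniform variable on $[0,\tau]$ gives an environment satisfying (ST). By Theorem~\ref{t:main}, the entrance law is unique for almost every shift, and hence for the original environment. By uniqueness it has period $\tau$. If also $J_{t+\tau/2}=J_t$ and $H_{t+\tau/2}=-H_t$, then $\mu_{t+\tau/2}$ is the spin reversal of $\mu_t$, so the magnetisation averages to zero over a period. Thus the dynamic symmetry breaking found in mean field in \cite{TO90} does not occur on the chain.
\end{example}

One may ask whether, in a stationary environment, strict positivity of the rates can replace (UE). The following noisy voter model shows that it cannot.

\begin{example}\label{ex:counter}
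Let $a(x)$, $x\in\Z$, be i.i.d.\ non-negative integers with $\PP(a(x)\ge n)=2^{-n}$. Independently, let $(b_t)_{t\in\R}$ be the stationary Markov chain on $\{1,2,\dots\}$ which, when in state $n$, is resampled at rate $16^{-n}$ from the law with weights proportional to $32^{-k}$, $k\ge1$. This chain is reversible, with invariant weights $2^{-n}$. Given numbers $\delta_n\in(0,\frac14]$, set
\begin{equation}\label{e:counter}
c_{x,t}(l,y,r):=\tfrac14\,\ind\{a(x)<b_t\}\,\ind\{y\ne r\}+\delta_{a(x)\vee b_t}.
\end{equation}
\end{example}

These rates satisfy (AT) and take values in $(0,\frac12]$. Their law is invariant and ergodic under the group of space-time translations. Nevertheless:

\begin{theorem}\label{t:counter}
The $\delta_n$ in Example~\ref{ex:counter} can be chosen so that $\E[d^\omega_{0,t}(0)]\ge \frac12e^{-2}$ for all $t\ge0$.
\end{theorem}

Our argument gives no useful bound on the decay of $\psi_\kappa$. It also relies on the spins having two values and on the interaction being nearest-neighbour, since this is what prevents the walks of the next section from branching.

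\section{Graphical construction}
\label{s:construction}

Throughout this section $\omega$ is fixed and satisfies (AT) and (UE). Probability and expectation in the constructions below are denoted by $P^\omega$ and $E^\omega$.

\subsection{The basic coupling}
\label{ss:basic}

Put $\pi_{x,t}(l,0,r):=c_{x,t}(l,0,r)$ and $\pi_{x,t}(l,1,r):=1-c_{x,t}(l,1,r)$. This function is non-decreasing in all three arguments and takes values in $[\kappa,1-\kappa]$. Let $\mathcal G$ be the set of non-decreasing maps $\{0,1\}^3\to\{0,1\}$, and let $g_0,g_1\in\mathcal G$ be the constant maps. Let $\lambda_{x,t}$ be the law on $\mathcal G$ of the map $\ind\{U\le\pi_{x,t}(\cdot)\}$, where $U$ is uniform on $[0,1]$. Then
\begin{equation}\label{e:constants}
\lambda_{x,t}(g_0)\ge\kappa,\qquad\lambda_{x,t}(g_1)\ge\kappa .
\end{equation}

Give each site an independent Poisson clock of rate $1$. Given the clocks, attach independently to each ring $(x,t)$ a map with law $\lambda_{x,t}$. At that ring, $\eta(x)$ is replaced by the value of the map at $(\eta(x-1),\eta(x),\eta(x+1))$. In any bounded time interval, the sites without rings a.s.\ cut $\Z$ into finite pieces, in each of which the rings can be processed in chronological order (cf.\ \cite{Ha72}). The rings in $(s,t]$ thus define a random non-decreasing map $\Phi_{s,t}$ of $\{0,1\}^\Z$, and $\Phi_{s,t}(\eta)$ has law $P^\omega_{s,t}(\eta,\cdot)$. Let
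\[
D_{s,t}:=\{x\colon\ \Phi_{s,t}(\underline0)(x)\ne\Phi_{s,t}(\underline1)(x)\}.
\]
This is the set of sites at which $\Phi_{s,t}(\eta)$ depends on $\eta$. Hence
\begin{equation}\label{e:mono}
d^\omega_{s,t}(x)=P^\omega(x\in D_{s,t}),\qquad D_{s,t}\subset D_{s',t}\quad\text{for }s\le s'\le t .
\end{equation}

By a first moment bound, the probability that $n$ given sites ring in a prescribed order during a time interval of length $w$ is at most $w^n/n!$. Consequently,
\begin{equation}\label{e:speed}
P^\omega\big(\Phi_{s,t}(\eta)(x)\text{ depends on }\eta\text{ outside }[x-\ell,x+\ell]\big)\le\frac{2(t-s)^{\ell+1}}{(\ell+1)!}.
\end{equation}

\subsection{The skeleton}
\label{ss:skeleton}

We identify the bond $\{x,x+1\}$ with $x+\frac12$. A \emph{skeleton} is a triple $(m,L,R)$, where $m\in\{0,1,*\}^\Z$ and $L$, $R$ are sets of bonds. We think of $L$ and $R$ as the positions of \emph{walkers} of two types. A bond is \emph{occupied} if it belongs to $L\cup R$, and \emph{empty} otherwise. It may carry one walker of each type.

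A configuration $\zeta\in\{0,1\}^\Z$ is \emph{admissible} if every bond on which it reads $01$ is in $L$ and every bond on which it reads $10$ is in $R$. We write $m[\zeta]$ for the configuration that equals $\zeta(x)$ where $m(x)=*$, and $m(x)$ elsewhere.

We now define the action of a map $g\in\mathcal G$ at a site $x$ on the skeleton. The result is denoted by $(m',L',R')$. Let $f\in\mathcal G$ be given by
\[
f\big(\zeta(x-1),\zeta(x),\zeta(x+1)\big):=g\big(m[\zeta](x-1),\,m[\zeta](x),\,m[\zeta](x+1)\big).
\]
\begin{itemize}
\item If $f$ is constant, let $m'(x)$ be its value and put $h(l,y,r):=l$.
\item If $f$ is not constant, let $m'(x):=*$ and put $h:=f$.
\end{itemize}
In both cases $h\in\mathcal G$, $h(000)=0$ and $h(111)=1$. The walkers on the bonds $e^\pm:=x\pm\frac12$ move as follows:
\[
\begin{array}{l|l}
\text{walker}&\text{new position}\\ \hline
\text{type $L$ on }e^-& e^-\text{ if }h(011)=1,\text{ otherwise }e^+\\
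\text{type $L$ on }e^+& e^-\text{ if }h(001)=1,\text{ otherwise }e^+\\
\text{type $R$ on }e^-& e^-\text{ if }h(100)=0,\text{ otherwise }e^+\\
\text{type $R$ on }e^+& e^-\text{ if }h(110)=0,\text{ otherwise }e^+
\end{array}
\]
Two walkers of the same type that land on the same bond merge. Nothing else changes. Note that
\begin{equation}\label{e:push}
\text{if $f$ is constant, then all walkers on $e^-$ and $e^+$ end up on $e^+$.}
\end{equation}
This applies in particular when $g$ is constant.

We call $g$ \emph{critical} (at $x$, for the given skeleton) if, after the move, one of the bonds $e^\pm$ is in $L'$ and the other is in $R'$. Its \emph{value} is then $1$ if $e^-\in L'$ and $e^+\in R'$, and $0$ otherwise. By \eqref{e:push}, a critical map is not constant and gives $m'(x)=*$.

\begin{lemma}\label{l:local}
Let $\zeta$ be admissible for $(m,L,R)$, and let $\zeta'$ be obtained from $\zeta$ by applying $h$ at $x$.
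\begin{enumerate}
\item[(a)] $\zeta'$ is admissible for $(m',L',R')$, and $m'[\zeta']$ is obtained from $m[\zeta]$ by applying $g$ at $x$.
\item[(b)] Suppose that $g$ is critical with value $i$, and let $\zeta''$ be obtained from $\zeta$ by setting the spin at $x$ to $i$. Then $\zeta''$ is admissible for $(m',L',R')$, and $m'[\zeta'']$ is obtained from $m[\zeta]$ by applying $g_i$ at $x$.
\item[(c)] If $g$ is not critical and both $e^-$ and $e^+$ are occupied after the move, then $\zeta'=\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $m'[\zeta']$ and $m'[\zeta'']$ follow from the definitions. Admissibility needs to be checked only on $e^\pm$.

(a) Consider the triple $(\zeta(x-1),\zeta(x),\zeta(x+1))$. If it is $000$ or $111$, it does not change. If it is $011$, $001$, $100$ or $110$, it has exactly one step both before and after the update, and the table moves the corresponding walker to the new position of the step.

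If it is $010$, then $e^-\in L$ and $e^+\in R$. When $h(010)=0$, no step remains. When $h(010)=1$, monotonicity gives $h(011)=h(110)=1$, so these two walkers stay in place. If it is $101$, then $e^-\in R$ and $e^+\in L$. Either $h(101)=1$ and no step remains, or $h(100)=h(001)=0$ and these two walkers stay in place.

(b) If $i=1$, the only possible steps of $\zeta''$ on $e^\pm$ are $01$ on $e^-\in L'$ and $10$ on $e^+\in R'$. If $i=0$, they are $10$ on $e^-\in R'$ and $01$ on $e^+\in L'$.

(c) Under these hypotheses, only one type is present on $e^\pm$ after the move. Suppose it is $L$. Then, before the move, both bonds were in $L$ and neither was in $R$, so the triple is one of $000,001,011,111$. The two walkers did not merge, so $h(001)\ne h(011)$. By monotonicity, $h(001)=0$ and $h(011)=1$. Thus $h$ returns the middle entry on all four triples. For type $R$ we get in the same way $h(100)=0$ and $h(110)=1$, with the same conclusion.
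\end{proof}

\subsection{Hidden spontaneous flips}
\label{ss:hidden}

By Lemma~\ref{l:local}(b), a critical map can be replaced by a constant one without any effect on the skeleton. We use this to give a second construction of $(\Phi_{-1,t})_{t\ge0}$.

On $(-1,0]$ we use the basic coupling. At time $0$ we start a skeleton process $(m_t,L_t,R_t)$ from $m_0\equiv*$ and $L_0=R_0=\Z+\frac12$. At a ring $(x,t)$ with $t>0$, write $\lambda=\lambda_{x,t}$, and let $\mathcal C_i$ be the set of maps that are critical with value $i$ for the current skeleton. Define a probability measure on $\mathcal G$ by
\begin{equation}\label{e:tilt}
\widetilde\lambda(g):=
\begin{cases}
(1+\frac\kappa2)\lambda(g)&\text{if }g\in\mathcal C_0\cup\mathcal C_1,\\
\lambda(g_i)-\frac\kappa2\lambda(\mathcal C_i)&\text{if }g=g_i,\ i\in\{0,1\},\\
\lambda(g)&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{e:constants},
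\begin{equation}\label{e:stillconstants}
\widetilde\lambda(g_0)\ge\kappa/2,\qquad\widetilde\lambda(g_1)\ge\kappa/2 .
\end{equation}
Using a fresh uniform variable, draw an \emph{apparent map} $g$ from $\widetilde\lambda$ and let it act on the skeleton. Let $\mathcal S$ be the $\sigma$-algebra generated by the clocks after time $0$ and the apparent maps.

Next, give each such ring an independent \emph{coin}, which equals $1$ with probability
\[
p:=\frac{\kappa}{2+\kappa}
\]
and $0$ otherwise. The skeleton does not depend on the coins. The \emph{true map} at the ring is $g_i$ if $g\in\mathcal C_i$ and the coin equals $1$. In all other cases it is $g$.

We have $(1+\frac\kappa2)(1-p)=1$ and $(1+\frac\kappa2)p=\frac\kappa2$. Therefore, given the clocks and all earlier choices, the true map has law $\lambda_{x,t}$, whatever the current skeleton. As before, on a bounded time interval the construction splits into finite pieces that evolve independently. Hence, given the clocks, the true maps are independent with laws $\lambda_{x,t}$, and we may use them to define $\Phi_{-1,t}$.

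Finally, for each $\eta$ define a process $\zeta^\eta_t$, starting from $\zeta^\eta_0:=\Phi_{-1,0}(\eta)$. At a ring $(x,t)$ with $g\in\mathcal C_i$ and coin equal to $1$, set its spin at $x$ to $i$. At any other ring, apply $h$ at $x$. By Lemma~\ref{l:local}(a)--(b) and induction, a.s.\ for all $\eta$ and all $t\ge0$,
\begin{equation}\label{e:representation}
\zeta^\eta_t\text{ is admissible for }(m_t,L_t,R_t)\quad\text{and}\quad\Phi_{-1,t}(\eta)=m_t[\zeta^\eta_t].
\end{equation}

\section{Proof of Theorems~\ref{t:cesaro} and~\ref{t:main}}
\label{s:proof}

A bond is \emph{inside} an interval of $\Z$ if both its endpoints belong to the interval. For an integer $\ell\ge1$, let
\[
B_t(\ell):=\{\text{at time $t$ there are two walkers of the same type inside }[-\ell,\ell]\}.
\]
Suprema over $\omega$ are taken over all environments satisfying (AT) and (UE) with the given $\kappa$. This class is invariant under space-time translations.

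We need three lemmas, whose proofs are deferred to Sections~\ref{ss:agree}--\ref{ss:stages}. The first bounds from below the probability that a whole interval has lost its memory, with a constant that does not depend on its length.

\begin{lemma}\label{l:agree}
For all $\ell\ge1$ and $t\ge0$,
\[
P^\omega\big(D_{-1,t}\cap[-\ell,\ell]=\emptyset\big)\ge p^3\big(1-P^\omega(B_t(\ell))\big).
\]
\end{lemma}

The second says that $B_t(\ell)$ is unlikely at most times.

\begin{lemma}\label{l:coalesce}
For every $\ell\ge1$,
\begin{equation}\label{e:coalesce}
\lim_{T\to\infty}\ \sup_\omega\ \frac1T\int_0^TP^\omega(B_t(\ell))\,dt=0 .
\end{equation}
Moreover, $\E[P^\omega(B_t(\ell))]\to0$ as $t\to\infty$, uniformly over all laws $\PP$ on this class that are invariant under spatial translations.
\end{lemma}

The third combines several independent chances of forgetting. Set $\rho:=p^3/2$, and call a time interval $(s,t]$ \emph{$\ell$-good} for $\omega$ if
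\[
P^\omega\big(D_{s,t}\cap[-\ell,\ell]=\emptyset\big)\ge\rho .
\]

\begin{lemma}\label{l:stages}
Let $s_K<\dots<s_1<s_0$, and suppose that $(s_k,s_{k-1}]$ is $\ell_k$-good for $k=1,\dots,K$. Then
\begin{equation}\label{e:stages}
d^\omega_{s_K,s_0}(0)\le(1-\rho)^K+\sum_{k=1}^K\frac{2(s_0-s_{k-1})^{\ell_k+1}}{(\ell_k+1)!}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:cesaro}]
We may take $x=0$ and $s=0$. By Lemma~\ref{l:agree}, $(-1,t]$ is $\ell$-good whenever $P^\omega(B_t(\ell))\le\frac12$. Hence \eqref{e:coalesce}, Markov's inequality and a translation in time give the following. For all $\ell$ and $\varepsilon>0$ there is $T(\ell,\varepsilon)$ such that, for all $T\ge T(\ell,\varepsilon)$, all $\omega$ and all $v\in\R$,
\begin{equation}\label{e:mostgood}
\mathrm{Leb}\big\{u\in[0,T]\colon\ (v,v+u]\text{ is not $\ell$-good}\big\}\le\varepsilon T .
\end{equation}

Fix $K\ge1$ and $\varepsilon>0$. Put $S_0:=0$. Successively for $k=1,\dots,K$, choose $\ell_k\ge1$ so large that
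\begin{equation}\label{e:chooseell}
\frac{2S_{k-1}^{\,\ell_k+1}}{(\ell_k+1)!}\le\varepsilon,
\end{equation}
and set $T_k:=T(\ell_k,\varepsilon)$ and $S_k:=S_{k-1}+T_k$.

Let $T\ge T_K$. Take independent variables $u_1,\dots,u_K$, with $u_k$ uniform on $[0,T_k]$ for $k<K$ and $u_K$ uniform on $[0,T]$. Define $s_K:=0$ and $s_{k-1}:=s_k+u_k$. Since $u_k$ is independent of $s_k$, \eqref{e:mostgood} shows that $(s_k,s_{k-1}]$ fails to be $\ell_k$-good with probability at most $\varepsilon$. Also $s_0-s_{k-1}\le S_{k-1}$. By Lemma~\ref{l:stages}, the mean of $d^\omega_{0,s_0}(0)$ with respect to $u_1,\dots,u_K$ is at most $(1-\rho)^K+2K\varepsilon$.

The law of $s_0$ is within total variation distance $S_{K-1}/T$ of the uniform law on $[0,T]$. Therefore
\[
\limsup_{T\to\infty}\ \sup_\omega\ \frac1T\int_0^Td^\omega_{0,t}(0)\,dt\le(1-\rho)^K+2K\varepsilon .
\]
To conclude, let $\varepsilon\to0$ and then $K\to\infty$.
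\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $\PP$ is invariant under time translations. Then $\E[d^\omega_{s,s+t}(x)]=\E[d^\omega_{-t,0}(x)]$ is non-increasing in $t$ by \eqref{e:mono}. It is thus bounded by its average over $[0,t]$, and hence by $\psi_\kappa(t)$.

Suppose now that $\PP$ is invariant under spatial translations. By Lemma~\ref{l:agree}, the second part of Lemma~\ref{l:coalesce} and Markov's inequality, there is $T'(\ell,\varepsilon)$ such that
\[
\PP\big((v,v+T'(\ell,\varepsilon)]\text{ is not $\ell$-good}\big)\le\varepsilon\qquad\text{for all }v\in\R .
\]
Choose $\ell_k$, $T_k$ and $S_k$ as in the previous proof, with $T'$ in place of $T$, and take $u_k:=T_k$. Lemma~\ref{l:stages} gives $\E[d^\omega_{s,s+S_K}(0)]\le(1-\rho)^K+2K\varepsilon$ for all $s$. By \eqref{e:mono}, the same bound holds with $S_K$ replaced by any $t\ge S_K$. This proves \eqref{e:annealed}.

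By \eqref{e:mono} and \eqref{e:annealed}, $\PP$-a.s.\ we have $d^\omega_{s,t}(x)\downarrow0$ as $s\to-\infty$ for all $x$ and all integer $t$. This extends to real $t$, because \eqref{e:speed} gives
\[
d^\omega_{s,t}(x)\le\sum_{|y-x|\le\ell}d^\omega_{s,\lfloor t\rfloor}(y)+\frac2{(\ell+1)!}\qquad\text{for all $\ell$ and all }s\le\lfloor t\rfloor .
\]
As $s\to-\infty$, the measures $P^\omega_{s,t}(\underline1,\cdot)$ decrease stochastically to a limit $\mu^\omega_t$. The kernels $P^\omega_{s,t}$ preserve continuous functions by \eqref{e:speed}, so $(\mu^\omega_t)$ is an entrance law. By the remark after \eqref{e:defd}, the finite-dimensional marginals of $P^\omega_{s,t}(\eta,\cdot)$ converge to those of $\mu_t^\omega$ uniformly in $\eta$. This also gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:background}]
Let $\mu$ be invariant for the background, and let $(\beta_t)_{t\in\R}$ be the corresponding stationary process. The resulting environment satisfies (ST). The measure $\mu^\omega_0$ depends only on $(\beta_t)_{t\le0}$. By the Markov property of the background, the pair started from $\E[\delta_{\beta_0}\otimes\mu^\omega_0]$ has law $\E[\delta_{\beta_t}\otimes\mu^\omega_t]$ at time $t$. By stationarity this law does not depend on $t$, which proves existence.

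Let $\nu$ and $\nu'$ be invariant for the pair, both with first marginal $\mu$. Given the background, sample $\eta_0$ and $\eta_0'$ from $\nu(\cdot\mid\beta_0)$ and $\nu'(\cdot\mid\beta_0)$, and evolve both by the same maps $\Phi_{0,t}$. For all $t\ge0$, $(\beta_t,\eta_t)$ has law $\nu$ and $(\beta_t,\eta'_t)$ has law $\nu'$. The probability that $\eta_t(x)\ne\eta'_t(x)$ is at most $\E[d^\omega_{0,t}(x)]$, which tends to $0$. Hence $\nu=\nu'$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:agree}}
\label{ss:agree}

We use the construction of Section~\ref{ss:hidden}. In addition to the coins of the rings, give each site $x$ an \emph{initial coin}. It equals $1$ if $x$ rings during $(-1,0]$ and the last such ring carries a constant map. The initial coins are independent of each other and of all randomness after time $0$. Each equals $1$ with probability at least $2\kappa(1-e^{-1})\ge p$. Thus, given $\mathcal S$, all coins are independent and each equals $1$ with probability at least $p$.

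To each site we attach a \emph{label}, which is the name of a coin. At time $0$, the label of $x$ is its initial coin. At a ring $(x,t)$, after the skeleton has been updated, the label of $x$ is determined by the first of the following rules that applies.
\begin{enumerate}
\item If the apparent map is critical, the label becomes the coin of this ring.
\item If $x-\frac12$ is empty, the label is copied from $x-1$.
\item If $x+\frac12$ is empty, the label is copied from $x+1$.
\item Otherwise the label is unchanged.
\end{enumerate}
These rules do not use the values of the coins, so the labels are $\mathcal S$-measurable. We claim that at all times $t\ge0$:
\begin{enumerate}
\item[(i)] the two endpoints of an empty bond have the same label;
\item[(ii)] if the coin labelling $x$ equals $1$, then $\zeta^\eta_t(x)$ does not depend on $\eta$.
\end{enumerate}
Both claims hold at time $0$. We check that a ring at $x$ preserves them.

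For (i), there is nothing to check if both bonds at $x$ are occupied after the move. If exactly one is empty, rule 2 or rule 3 gives the claim. If both are empty, then both were empty before, so the three labels already coincided and are unchanged.

For (ii), under rule 1 a coin equal to $1$ sets $\zeta^\eta_t(x)$ to the value of the apparent map, for every $\eta$. Under rules 2 and 3, admissibility forces $\zeta^\eta_t(x)$ to equal the spin of the neighbour whose label is copied. Under rule 4, the spin is unchanged by Lemma~\ref{l:local}(c).

On the complement of $B_t(\ell)$, at most two bonds inside $[-\ell,\ell]$ are occupied. By (i), the sites of $[-\ell,\ell]$ then carry at most three labels. Given $\mathcal S$, the corresponding coins all equal $1$ with probability at least $p^3$. In that case, (ii) and \eqref{e:representation} show that $\Phi_{-1,t}(\eta)$ does not depend on $\eta$ anywhere in $[-\ell,\ell]$. Since $B_t(\ell)\in\mathcal S$, the lemma follows. \qed

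\subsection{Proof of Lemma~\ref{l:coalesce}}
\label{ss:coalesce}

It suffices to treat each type separately, so we fix one type and ignore the walkers of the other. For an interval $I=[y,z]$, let $N_t(I)$ be the number of walkers inside $I$ at time $t$. Let $Z(I;t,t')$ be the number of mergers at rings $(x,u)$ with $y<x<z$ and $t<u\le t'$.

\medskip\noindent
\emph{Step 1: nearby walkers produce mergers.}
Let $r:=z-y\ge2$. Consider the event that, during $(t,t+1]$, the sites $y$ and $z$ do not ring, while $y+1,\dots,z-1$ ring once each, in this order, with constant apparent maps. By \eqref{e:stillconstants}, its conditional probability given the past is at least
\[
\gamma_r:=\frac{e^{-(r+1)}\kappa^{r-1}}{(r-1)!}.
\]
On this event, \eqref{e:push} shows that all walkers inside $I$ are swept onto $z-\frac12$. Hence
\begin{equation}\label{e:sweep}
P^\omega(N_t(I)\ge2)\le\gamma_r^{-1}E^\omega[Z(I;t,t+1)].
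\end{equation}
Integrating over $t$, we see that \eqref{e:coalesce} will follow from
\begin{equation}\label{e:fewmergers}
\lim_{T\to\infty}\ \sup_\omega\ \frac1TE^\omega\big[Z([-\ell,\ell];0,T)\big]=0 .
\end{equation}

\medskip\noindent
\emph{Step 2: mergers require a supply of walkers.}
The number $N_t([-n,n])$ starts at $2n$. It decreases by one at each merger counted by $Z([-n,n];0,T)$. It can increase only at rings of $\pm n$, and then by at most one. Thus
\begin{equation}\label{e:budget}
E^\omega\big[Z([-n,n];0,T)\big]\le2n+2T .
\end{equation}

We also need a version that ignores returning walkers. Call a walker \emph{$n$-old} if it, or one of the walkers that have merged to form it, is or has been inside $[-n,n]$. An \emph{$n$-entry} is a ring of $n$ or $-n$ at which a walker that is not $n$-old jumps inside $[-n,n]$. The number of $n$-old walkers starts at $2n$. It can increase only at $n$-entries, and then by at most one. For $n\ge\ell$, it decreases by one at each merger counted by $Z([-\ell,\ell];0,T)$. Therefore
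\begin{equation}\label{e:entries}
Z([-\ell,\ell];0,T)\le2n+\#\{n\text{-entries during }(0,T]\}\qquad\text{for every }n\ge\ell .
\end{equation}

\medskip\noindent
\emph{Step 3: frequent entries produce mergers near $\pm n$.}
Fix integers $w\ge1$, $r\ge2$ and $M\ge1$, and let $T=Qw$ with $Q$ a positive integer. Put
\[
n_j:=\ell+jr,\qquad I_j^+:=[n_j,n_{j+1}],\qquad I_j^-:=[-n_{j+1},-n_j].
\]
For $0\le j<M$ and $0\le k<Q$, let $A^\pm_{j,k}$ be the number of $n_j$-entries at the site $\pm n_j$ during the window $(kw,(k+1)w]$.

Suppose that $A^+_{j,k}\ge2$. For two of these entries, choose an ancestor at time $kw$ of the entering walker. Both ancestors lie to the right of $n_j$, since the entering walkers were not $n_j$-old. They are distinct: walkers do not branch, so otherwise the second entering walker would have been $n_j$-old since the first entry. Hence either $N_{kw}(I_j^+)\ge2$, or one of the ancestors lies to the right of $n_{j+1}$. In the latter case, the sites $n_{j+1},n_{j+1}-1,\dots,n_j$ ring in this order during the window. The same reasoning applies on the left. With $\theta:=w^{r+1}/(r+1)!$, we obtain from \eqref{e:sweep} that
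\begin{equation}\label{e:twoentries}
P^\omega(A^\pm_{j,k}\ge2)\le\theta+\gamma_r^{-1}E^\omega\big[Z(I_j^\pm;kw,(k+1)w)\big].
\end{equation}

The intervals $I_j^\pm$ have disjoint interiors and are contained in $[-n_M,n_M]$. By \eqref{e:budget}, the average of \eqref{e:twoentries} over the $2MQ$ choices of $(\pm,j,k)$ is at most
\[
\theta+\frac{n_M+T}{MQ\gamma_r}=\theta+\frac{w}{M\gamma_r}\Big(1+\frac{n_M}T\Big).
\]
Moreover, $A^\pm_{j,k}$ is bounded by a Poisson variable with mean $w$, whose $L^2$-norm is at most $2w$. By the Cauchy--Schwarz inequality,
\[
E^\omega[A^\pm_{j,k}]\le1+2w\,P^\omega(A^\pm_{j,k}\ge2)^{1/2}.
\]
We now average \eqref{e:entries} over $n=n_0,\dots,n_{M-1}$ and use the concavity of the square root. This gives
\[
\frac1TE^\omega\big[Z([-\ell,\ell];0,T)\big]\le\frac{2n_M}T+\frac2w+4\left(\theta+\frac{w}{M\gamma_r}\Big(1+\frac{n_M}T\Big)\right)^{1/2}.
\]
The right-hand side does not depend on $\omega$. Since $Z$ is monotone in $T$, the restriction to multiples of $w$ does not affect the upper limit as $T\to\infty$. Letting $T$, $M$, $r$ and $w$ tend to infinity, in this order, proves \eqref{e:fewmergers} and hence \eqref{e:coalesce}.

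\medskip\noindent
\emph{Step 4: spatially stationary environments.}
In this case, the probability $q(t)$ that a given bond carries a walker at time $t$, averaged over $\omega$, does not depend on the bond. The counting in Step 2 gives $2nq(t')\le2nq(t)+2(t'-t)$ for all $t\le t'$ and all $n$. So $q$ is non-increasing. Since $N_t([-n,n])\le1+2n\,\ind_{B_t(n)}$, we get
\[
q(T)\le\frac1T\int_0^Tq(t)\,dt\le\frac1{2n}+\sup_\omega\frac1T\int_0^TP^\omega(B_t(n))\,dt\qquad\text{for every }n\ge1 .
\]
By \eqref{e:coalesce}, $q(T)\to0$ uniformly in $\PP$. Finally, the averaged probability that $N_T([-\ell,\ell])\ge2$ is at most $\ell q(T)$, by Markov's inequality. \qed

\subsection{Proof of Lemma~\ref{l:stages}}
\label{ss:stages}

We use the basic coupling. The events
\[
F_k:=\{D_{s_k,s_{k-1}}\cap[-\ell_k,\ell_k]=\emptyset\},\qquad k=1,\dots,K,
\]
depend on disjoint time intervals, so they are independent under $P^\omega$. The probability that none of them occurs is therefore at most $(1-\rho)^K$.

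Suppose that $F_k$ occurs and that $\Phi_{s_{k-1},s_0}(\eta)(0)$ depends only on the restriction of $\eta$ to $[-\ell_k,\ell_k]$. Then $0\notin D_{s_k,s_0}$, and so $0\notin D_{s_K,s_0}$ by \eqref{e:mono}. A union bound and \eqref{e:speed} now give \eqref{e:stages}. \qed

\section{Proof of Theorem~\ref{t:counter}}
\label{s:proofexample}

Under the rates \eqref{e:counter}, the spin at $x$ copies its right neighbour at rate $\frac14\ind\{a(x)<b_t\}$, and it is replaced by a fair bit at rate $2\delta_{a(x)\vee b_t}$. Let $(Y_u)_{u\ge0}$ be the walk that starts at $0$ and jumps one step to the right at rate $\frac14\ind\{a(Y_u)<b_{-u}\}$. Put $V_u:=a(Y_u)\vee b_{-u}$, and let $\mathbf P$ and $\mathbf E$ refer to the joint law of $(a,b,Y)$. This law does not depend on $(\delta_n)$. Tracing the spin at the origin backwards in time, as in the usual voter model duality, gives
\begin{equation}\label{e:duality}
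\E[d^\omega_{0,t}(0)]=\E[d^\omega_{-t,0}(0)]=\mathbf E\Big[\exp\Big(-2\int_0^t\delta_{V_u}\,du\Big)\Big].
\end{equation}

We claim that $V_u\to\infty$ a.s. Since $b$ is reversible and $Y$ visits a new site at each jump, $(a(Y_u),b_{-u})$ is a Markov chain. In state $(k,n)$, the second coordinate is resampled at rate $16^{-n}$. If $k<n$, the first coordinate is resampled at rate $\frac14$; otherwise it is frozen.

At time $0$, and after each resampling of the second coordinate, we say that an \emph{attempt at level $n$} begins if the state $(k,n)$ satisfies $k<n$. The attempt \emph{succeeds} if the first coordinate becomes at least $n$ before the second is resampled. Given the past, it fails with probability
\[
\frac{16^{-n}}{16^{-n}+\frac142^{-n}}\le4\cdot8^{-n}.
\]
After a success at level $n$, we have $V\ge n$ until the next attempt. That attempt a.s.\ takes place, because $b$ is recurrent on an unbounded state space, and its level is strictly larger than $n$. Hence, from the beginning of any attempt, the conditional probability that it and all later attempts succeed is at least
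\[
1-\sum_{n\ge1}4\cdot8^{-n}=\frac37 .
\]
So a.s.\ only finitely many attempts fail, and the claim follows.

Consequently, $\tau_n:=\mathrm{Leb}\{u\ge0\colon V_u=n\}$ is a.s.\ finite for every $n\ge1$. Choose $\delta_n\in(0,\frac14]$ so small that $\mathbf P(\delta_n\tau_n>2^{-n})\le2^{-n-1}$. With probability at least $\frac12$ we then have
\[
\int_0^\infty\delta_{V_u}\,du=\sum_{n\ge1}\delta_n\tau_n\le1,
\]
and the theorem follows from \eqref{e:duality}. \qed

\end{document}
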